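\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sf}{\mathbb S}
\newcommand{\D}{\mathrm D}
\newcommand{\HH}{\mathrm H}
\newcommand{\hh}{\mathrm h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\dive}{div}

\title[Minkowski Inequality: compact sets and necessity of the hull]{Minkowski Inequality under nonnegative Ricci curvature: arbitrary compact sets and the necessity of the hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

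\begin{document}

\begin{abstract}
On a complete manifold with nonnegative Ricci curvature and Euclidean Volume Growth, we prove a sharp Brunn--Minkowski-type inequality for the least area enclosing the parallel sets of an arbitrary compact set, and for their $p$-capacities. Its derivative at a smooth domain is a strengthened form of the Minkowski Inequality of Benatti, Fogagnolo and Mazzieri. We then show that the outward minimising hull cannot be removed from their inequality: in every sufficiently large dimension there is a manifold of this class in which the sharp Minkowski Inequality fails for a strictly mean-convex domain. This is in contrast with what has recently been proved in $\R^3$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statements of the main results}
Among convex bodies of $\R^n$, $n\geq 3$, with given boundary area, balls have the least total mean curvature. This is the Minkowski Inequality \cite{Min}. Convexity was relaxed to mean-convexity and starshapedness by Guan and Li \cite{GL}, and to the outward minimising property by Huisken, by means of the weak Inverse Mean Curvature Flow \cite{HI}. Agostiniani, Fogagnolo and Mazzieri \cite{AFM22} treated all smooth domains $\Omega$, at the price of replacing $\abs{\partial\Omega}$ with the perimeter $\abs{\partial\Omega^*}$ of the strictly outward minimising hull. This is the least perimeter of a bounded set containing $\Omega$.

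Throughout the paper, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\geq3$ with $\Ric\geq0$ and Euclidean Volume Growth, that is,
\[
\AVR(g)=\lim_{R\to+\infty}\frac{\abs{B(o,R)}}{\abs{\mathbb B^n}R^n}>0 .
\]
A \emph{smooth domain} is a nonempty bounded open set with smooth boundary, and $\HH$ is the sum of its principal curvatures with respect to the outward normal $\nu$. We abbreviate
\[
\Phi(A)=(n-1)\big(\AVR(g)\abs{\Sf^{n-1}}\big)^{\frac1{n-1}}A^{\frac{n-2}{n-1}} .
\]
The main theorem of Benatti, Fogagnolo and Mazzieri \cite{BFM} states that every smooth domain satisfies
\begin{equation}\label{eq:BFM}
\Phi(\abs{\partial\Omega^*})\leq\int_{\partial\Omega}\abs{\HH}\dd\sigma .
\end{equation}
They characterised equality for strictly outward minimising, strictly mean-convex domains. Benatti, Pluda and Pozzetta \cite[Theorem 5.4]{BPP} later removed these two assumptions.

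Our first result is an inequality for all compact sets, of which \eqref{eq:BFM} is an infinitesimal consequence. For a compact set $K$ and $1\leq p<n$, let
\[
\capa_p(K)=\inf\Big\{\int_M\abs{\D f}^p\dd\mu\ \Big|\ f\in\mathscr C^\infty_c(M),\ f\geq1\text{ on }K\Big\}.
\]
By the coarea formula, $\capa_1(K)$ is the infimum of $\abs{\partial F}$ over smooth domains $F\supset K$. We define the \emph{capacitary radii} by
\[
R_1(K)=\left(\frac{\capa_1(K)}{\AVR(g)\abs{\Sf^{n-1}}}\right)^{\frac1{n-1}},\qquad
R_p(K)=\left(\Big(\frac{p-1}{n-p}\Big)^{p-1}\frac{\capa_p(K)}{\AVR(g)\abs{\Sf^{n-1}}}\right)^{\frac1{n-p}},
\]
and we write $K^t=\{x\in M\mid d(x,K)\leq t\}$.

\begin{theorem}[Minkowski Inequality for compact sets]\label{thm:BM}
For every nonempty compact set $K\subset M$, every $1\leq p<n$ and every $t\geq0$,
\begin{equation}\label{eq:BM}
R_p(K^t)\geq R_p(K)+t .
\end{equation}
\end{theorem}

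Equality holds for balls in $\R^n$. Taking $p=1$ and letting $t\to0^+$, we get the following form of \eqref{eq:BFM}, where only the part of $\partial\Omega$ touched by the hull contributes. Here $\partial^*$ is the reduced boundary and $\HH_+=\max\{\HH,0\}$.

\begin{theorem}[Minkowski Inequality on the contact set]\label{thm:contact}
Every smooth domain $\Omega\subset M$ satisfies
\begin{equation}\label{eq:contact}
\Phi(\abs{\partial\Omega^*})\leq\int_{\partial\Omega\cap\partial^*\Omega^*}\HH\dd\sigma\leq\int_{\partial\Omega}\HH_+\dd\sigma .
\end{equation}
Let $E$ be the unbounded component of $M\smallsetminus\overline\Omega$. The first and the last term in \eqref{eq:contact} agree if and only if $\HH\leq0$ on $\partial\Omega\smallsetminus\partial E$ and $(\overline E,g)$ is isometric to
\begin{equation}\label{eq:cone}
\Big([\rho_0,+\infty)\times\partial E,\ \mathrm d\rho^2+(\rho/\rho_0)^2g_{\partial E}\Big),\qquad
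\rho_0=\left(\frac{\abs{\partial E}}{\AVR(g)\abs{\Sf^{n-1}}}\right)^{\frac1{n-1}}.
\end{equation}
\end{theorem}

For $n\leq7$ the hull is of class $\mathscr C^{1,1}$, and \eqref{eq:contact} can also be deduced by applying \eqref{eq:BFM} to it, as in \cite[Section 4.3]{BFM}. Our argument uses no regularity of the hull.

The statement one would most like to have is the one without the hull,
\begin{equation}\label{eq:nohull}
\Phi(\abs{\partial\Omega})\leq\int_{\partial\Omega}\abs{\HH}\dd\sigma ,
\end{equation}
at least for mean-convex domains. In $\R^3$ this was a long-standing problem, and it has just been solved in the affirmative by Fogagnolo and Mazzieri \cite{FM26} and by Li and Li \cite{LL}; see also \cite{MW}. Under nonnegative sectional curvature, \eqref{eq:nohull} holds up to a dimensional factor by Brendle's Michael--Simon inequality \cite{Bre}. Under nonnegative Ricci curvature, Deng \cite{Deng} has obtained a nonsharp analogue for $\int\HH^2$. Our main result is that \eqref{eq:nohull} is false in the class of manifolds considered in \cite{BFM}, even for mean-convex domains.

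\begin{theorem}[Necessity of the hull]\label{thm:counter}
There are $\delta>0$ and $n_0\in\mathbb N$ with the following property. For every $n\geq n_0$, the manifold $\R^4\times\Sf^{n-4}$ carries a complete smooth metric with $\Ric\geq0$ and Euclidean Volume Growth, conical outside a compact set, and contains a smooth domain $\Omega$ with connected boundary, such that $\HH>0$ on $\partial\Omega$ and
\begin{equation}\label{eq:counter}
\int_{\partial\Omega}\HH\dd\sigma\leq(1-\delta)\,\Phi(\abs{\partial\Omega}).
\end{equation}
\end{theorem}

The construction is perturbative and we have not estimated $n_0$. We do not decide \eqref{eq:nohull} in the remaining dimensions, nor whether it holds under $\Ric\geq0$ with a smaller constant.

\subsection{Outline of the proof}
Theorem \ref{thm:BM} does not rely on monotonicity formulas. We compare the $p$-capacitary potentials of $K$ and $K^t$ by a two-point maximum principle, and find that each superlevel set of the second contains a parallel set, of explicit width, of the corresponding superlevel set of the first. Far away these sets are almost balls, whose radii determine the capacities. This gives \eqref{eq:BM} for $p>1$, and we let $p\to1^+$ as in \cite{AFM22,BFM}. In $\R^n$, comparing level sets under Minkowski addition is the method behind the capacitary Brunn--Minkowski inequalities of Borell \cite{Bor} and Colesanti and Salani \cite{CS}, recently extended to compact sets by Akman \cite{Akm}. Here the linear structure is replaced by a second variation argument in the spirit of Frankel \cite{Fra}.

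For Theorem \ref{thm:counter} we use a metric $\mathrm dr^2+a^2g_{\Sf^3}+\lambda^2b^2g_{\Sf^{n-4}}$. Let $q(r)$ be the mean curvature of the level sets of $r$. On a cone the product $aq$ is constant, but $\Ric\geq0$ allows it to increase on a bounded interval, and there we place $\Omega$. Its boundary consists of two almost parallel minimal sheets joined by two thin necks, and it has all its mean curvature along a shallow convex edge at the top. A flux identity computes the angle of the edge, and shows that the average of $\HH$ is smaller than the value of $q$ at the top. The gain does not depend on $n$. Having two sheets instead of one costs only a factor close to $2^{1/(n-1)}$ in \eqref{eq:nohull}, so that the gain prevails for large $n$.

\subsection{A further result in the Euclidean space}
In $\R^n$ with $n\geq4$, inequality \eqref{eq:nohull} is recorded as open in \cite{FM26}, and we do not settle it. The circumradius argument of \cite{FM26,LL} combines with Theorem \ref{thm:BM} to give the following case, with no condition on the topology or on the sign of $\HH$.

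\begin{proposition}\label{prop:euclid}
Inequality \eqref{eq:nohull} holds for every smooth domain $\Omega\subset\R^n$ contained in a ball of radius $\frac{n-1}{n-2}R_1(\overline\Omega)$.
\end{proposition}

\subsection{Summary}
Section \ref{sec:prelim} recalls the facts we need on $p$-capacitary potentials and determines their behaviour at infinity. Section \ref{sec:comparison} contains the Comparison Theorem. Theorems \ref{thm:BM} and \ref{thm:contact} and Proposition \ref{prop:euclid} are derived from it in Section \ref{sec:consequences}. Section \ref{sec:counter}, which can be read independently, proves Theorem \ref{thm:counter}.

\section{The \texorpdfstring{$p$}{p}-capacitary potential and its behaviour at infinity}\label{sec:prelim}

In this section and the next we fix $1<p<n$ and $o\in M$. We set $r=d(o,\cdot\,)$ and
\[
\gamma=\frac{n-p}{p-1},\qquad\text{so that}\qquad(p-1)(\gamma+1)=n-1 .
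\]

\subsection{Known facts}
The \emph{$p$-capacitary potential} of a smooth domain $\Omega$ is the continuous function $u:M\to(0,1]$ that equals $1$ on $\overline\Omega$, solves $\Delta_pu=\dive(\abs{\D u}^{p-2}\D u)=0$ weakly on $M\smallsetminus\overline\Omega$, and vanishes at infinity. It exists and is unique. Outside $\overline\Omega$ it is of class $\mathscr C^1$, and it is smooth where $\D u\neq0$. We use the Comparison Principle, the Strong Maximum Principle and the Hopf Lemma for $p$-harmonic functions \cite{Tol}. Moreover, outside a compact set,
\begin{equation}\label{eq:LiYau}
C^{-1}r^{-\gamma}\leq u\leq Cr^{-\gamma},\qquad\abs{\D u}\leq Cr^{-\gamma-1},
\end{equation}
and for $0<s<1$,
\begin{equation}\label{eq:scaling}
R_p(\{u\geq s\})=s^{-1/\gamma}R_p(\overline\Omega).
\end{equation}
All of this can be found in \cite[Section 2]{BFM}. The Iso-$p$-capacitary Inequality \cite[Theorem 4.1]{BFM} reads
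\begin{equation}\label{eq:isocap}
\AVR(g)\abs{\mathbb B^n}R_p(\overline\Omega)^n\geq\abs\Omega .
\end{equation}
By \cite[Theorems 1.1 and 1.2]{FM22}, the hull $\Omega^*$ is bounded, it minimises the perimeter $P$ among bounded sets containing $\Omega$, and
\begin{equation}\label{eq:limit}
\lim_{p\to1^+}\capa_p(\overline\Omega)=\capa_1(\overline\Omega)=P(\Omega^*)=\abs{\partial\Omega^*}.
\end{equation}
Finally, multiplying test functions by $1+\eps$ shows that, also for $p=1$,
\begin{equation}\label{eq:outer}
R_p(K)=\inf\{R_p(\overline\Omega)\mid\Omega\supset K\text{ is a smooth domain}\}.
\end{equation}
In particular \eqref{eq:isocap} extends to compact sets.

\subsection{Asymptotic behaviour}
We need a well known connectedness property of annuli. It implies in particular that $M$ has only one end.

\begin{lemma}\label{lem:annuli}
There is $\eps\in(0,1/6)$ such that, for all $R>0$, any two points $x,y\in\{r=R\}$ are joined by a path of length at most $3R$ contained in $\{\eps R\leq r\leq4R\}$.
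\end{lemma}

\begin{proof}
Let $S$ be the set of points of $B(y,R/2)$ joined to $x$ by a minimising geodesic that meets $B(o,\eps R)$. Such a geodesic, issuing from $x$ with unit speed, has length between $(1+\eps)R$ and $5R/2$. It lies in $B(o,3\eps R)$ at all times between $(1-\eps)R$ and $(1+\eps)R$. The Bishop--Gromov estimate for the volume element in polar coordinates at $x$ gives
\[
\abs S\leq C(n)\eps^{-1}\abs{B(o,3\eps R)}\leq C(n)\eps^{n-1}R^n .
\]
Since $\abs{B(y,R/2)}\geq\AVR(g)\abs{\mathbb B^n}(R/2)^n$, for small $\eps$ there is a point $y'\in B(y,R/2)\smallsetminus S$. Join $x$ to $y'$ and $y'$ to $y$ by minimising geodesics.
\end{proof}

The next statement goes back to Colding and Minicozzi \cite{CM} for $p=2$, and it is proved in \cite{BFMasy} for asymptotically conical manifolds.

\begin{proposition}\label{prop:asymptotics}
The $p$-capacitary potential $u$ of a smooth domain $\Omega$ satisfies $r\,u^{1/\gamma}\to R_p(\overline\Omega)$ as $r\to+\infty$.
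\end{proposition}

\begin{proof}
The function $G=r^{-\gamma}$ satisfies $\abs{\D G}^{p-2}\D G=-\gamma^{p-1}r^{1-n}\D r$. By Laplacian Comparison, $\Delta_pG\geq0$ weakly on $M\smallsetminus\{o\}$. For large $R$ set $\ell(R)=\min_{\{r=R\}}u/G$. The Comparison Principle gives $u\geq\ell(R)G$ on $\{r\geq R\}$. Hence $\ell(R)$ is nondecreasing, and by \eqref{eq:LiYau} it has a limit $\ell\in(0,+\infty)$.

We claim that $u/G\to\ell$. With $\eps$ as in Lemma \ref{lem:annuli}, consider
\[
z=R^\gamma\big(u-\ell(\eps R/2)\,G\big)\geq0\qquad\text{on }\{\eps R/2<r<5R\}.
\]
Let $\mathbf A$ be the average of the differential of $\xi\mapsto\abs\xi^{p-2}\xi$ along the segment from $\ell(\eps R/2)\D G$ to $\D u$. Then $\dive(\mathbf A\,\D z)\leq0$ weakly. The tensor $\mathbf A$ is symmetric, with eigenvalues comparable to $(\abs{\D u}+\ell(\eps R/2)\abs{\D G})^{p-2}$. As $\abs{\D G}=\gamma r^{-\gamma-1}$ almost everywhere, \eqref{eq:LiYau} shows that a constant multiple of $\mathbf A$ is uniformly elliptic, with constants independent of $R$.

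Let $B$ be a ball of radius $\eps R/10$ with centre in $\{\eps R\leq r\leq4R\}$. Moser's weak Harnack inequality is scale invariant when $\Ric\geq0$ \cite{SC}, so that
\[
\Big(\frac1{\abs B}\int_Bz^k\dd\mu\Big)^{1/k}\leq C\inf_Bz
\]
for some $k>0$ and $C$ independent of $R$. By \eqref{eq:LiYau} we also have $z\leq C$ and $\abs{\D z}\leq C/R$. Thus, if $x\in\frac12B$, then $z\geq z(x)/2$ on a ball of radius $z(x)R/C$ contained in $B$. It follows that
\[
\Big(\sup_{\frac12B}z\Big)^{1+n/k}\leq C\inf_Bz .
\]
By Lemma \ref{lem:annuli}, any two points of $\{r=R\}$ are connected by a chain of a bounded number of overlapping balls $\frac12B$. Since $\min_{\{r=R\}}z=\ell(R)-\ell(\eps R/2)\to0$, we get $\max_{\{r=R\}}z\to0$, which is the claim.

Therefore, as $s\to0^+$, the set $\{u\geq s\}$ lies between two balls centred at $o$ with radii $(1+o(1))(\ell/s)^{1/\gamma}$. On the other hand, $R_p(\overline{B(o,R)})/R\to1$ as $R\to+\infty$. The lower bound follows from \eqref{eq:isocap}, and the upper bound from testing with truncations of $\min\{1,(R/r)^\gamma\}$. By \eqref{eq:scaling}, $\ell^{1/\gamma}=R_p(\overline\Omega)$.
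\end{proof}

\section{The Comparison Theorem}\label{sec:comparison}

\subsection{Statement of the Comparison Theorem}
In the following result, the width $L(s)$ is the distance between the $s$-level sets of the potentials of two concentric Euclidean balls whose radii differ by $t$.

\begin{theorem}\label{thm:comparison}
Let $t>0$, and let $\omega,\Omega$ be smooth domains with $(\overline\omega)^t\subset\overline\Omega$. Let $v$ and $u$ be their respective $p$-capacitary potentials, and set $L(s)=ts^{-1/\gamma}$. Then
\[
d(x,y)\leq L(v(x))\quad\Longrightarrow\quad v(x)\leq u(y).
\]
\end{theorem}

\subsection{Proof of the Comparison Theorem}
Call a pair $(x,y)$ \emph{admissible} if $d(x,y)\leq L(v(x))$. The Comparison Principle gives $v\leq u$.

If $(x,y)$ is admissible and $v(x)=1$, then $u(y)=1$. Indeed, if a minimising geodesic from $x$ to $y$ meets $\overline\omega$, then $y\in\overline\Omega$. Otherwise $v(y)=1$ by the Strong Maximum Principle.

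Suppose the theorem false. For some $\lambda\in(0,1)$ close to $1$, the supremum $\delta$ of $v(x)-u(y)^\lambda$ over admissible pairs is then positive. Since $v$ vanishes at infinity, it is attained at some pair $(\bar x,\bar y)$. Set $w=u^\lambda+\delta$, so that
\begin{equation}\label{eq:touch}
v(x)\leq w(y)\ \text{ for all admissible }(x,y),\qquad v(\bar x)=w(\bar y)=:s_0 .
\end{equation}
We have $u(\bar y)<1$, and hence $s_0<1$ by the previous paragraph. Let $L_0=L(s_0)$.

\smallskip
\emph{Step 1. The points $\bar x$ and $\bar y$ are regular.}
We argue without using unique continuation. Let
\[
W=\{w\leq s_0\},\qquad N=\{d(\,\cdot\,,W)<L_0\},\qquad O=N\cap\{v=s_0\}.
\]
We claim that $O$ is empty. If $x\in O$, choose $y\in W$ with $d(x,y)<L_0$. The pair $(x',y)$ is admissible for all $x'$ near $x$, so that $v(x')\leq s_0$. By the Strong Maximum Principle, $v=s_0$ near $x$. Hence the bounded set $O$ is open and closed in $N$. It follows that $O$ contains $y$, and that $\partial O$ does not meet $N$, so that $w>s_0$ on $\partial O$. The minimum of $u$ on $\overline O$ is then smaller than $1$ and smaller than its minimum on $\partial O$. This contradicts the Strong Maximum Principle and proves the claim.

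In particular $\bar x\notin N$, so that $d(\bar x,\bar y)=L_0$ and $w>s_0$ on $B(\bar x,L_0)$. Moreover $v\neq s_0$ on $B(\bar y,L_0)\subset N$ and $v(\bar y)\leq w(\bar y)=s_0$, so that $v<s_0$ on $B(\bar y,L_0)$. Let $\beta:\R\to M$ be a unit speed geodesic with $\beta(0)=\bar x$ and $\beta(L_0)=\bar y$. Applying the Hopf Lemma to $v$ in $B(\beta(\eps),\eps)$ and to $u$ in $B(\beta(L_0-\eps),\eps)$, with $\eps$ small, we find $A,B>0$ such that
\[
\D v(\bar x)=-\frac1A\,\beta'(0),\qquad\D w(\bar y)=-\frac1B\,\beta'(L_0).
\]
Thus $v$ is smooth near $\bar x$ and $w$ is smooth near $\bar y$.

\smallskip
\emph{Step 2. Variations along the geodesic.}
For $s$ near $s_0$, define $\xi(s)$ near $0$ and $\eta(s)$ near $L_0$ by $v(\beta(\xi(s)))=s=w(\beta(\eta(s)))$. The pair $\big(\beta(\xi(s)),\beta(\xi(s)+L(s))\big)$ is admissible, and $w\circ\beta$ is strictly decreasing near $L_0$. Hence \eqref{eq:touch} gives $\eta-\xi\geq L$, with equality at $s_0$. At $s_0$ we have $\xi'=-A$ and $\eta'=-B$, and therefore $L'=A-B$ and $\eta''-\xi''\geq L''$. Since $LL''=(\gamma+1)(L')^2$, we obtain
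\begin{equation}\label{eq:normal}
(p-1)(\eta''-\xi'')(s_0)\geq(n-1)\frac{(B-A)^2}{L_0}.
\end{equation}

\smallskip
\emph{Step 3. Variations across the geodesic.}
Let $\HH_v$ and $\HH_w$ be the mean curvatures of $\{v=s_0\}$ at $\bar x$ and of $\{w=s_0\}$ at $\bar y$, both with respect to $\beta'$. By Step 1, $\beta|_{[0,L_0]}$ is a shortest curve between these two level sets. Let $f$ be the affine function with $f(0)=A$ and $f(L_0)=B$, and let $e_1,\dots,e_{n-1}$ be a parallel orthonormal frame normal to $\beta$. Summing the second variations of length along the fields $fe_i$ gives
\[
0\leq A^2\HH_v-B^2\HH_w+\int_0^{L_0}\big[(n-1)(f')^2-f^2\Ric(\beta',\beta')\big].
\]
Since $\Ric\geq0$,
\begin{equation}\label{eq:tangential}
B^2\HH_w-A^2\HH_v\leq(n-1)\frac{(B-A)^2}{L_0}.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.}
At a regular point of a smooth function $\psi$, with $\nu=-\D\psi/\abs{\D\psi}$ and $\HH=\dive\nu$, one has
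\[
\Delta_p\psi=\abs{\D\psi}^{p-2}\big[(p-1)\D\D\psi(\nu,\nu)-\HH\abs{\D\psi}\big].
\]
Differentiating the definitions of $\xi$ and $\eta$ twice gives $\xi''(s_0)=A^3\D\D v(\beta',\beta')$ and $\eta''(s_0)=B^3\D\D w(\beta',\beta')$. Now $\Delta_pv(\bar x)=0$. Also $\Delta_pw(\bar y)<0$, because $w$ is an increasing function of $u$ with negative second derivative and $\D u(\bar y)\neq0$. Hence
\[
(p-1)\xi''(s_0)=A^2\HH_v,\qquad(p-1)\eta''(s_0)<B^2\HH_w .
\]
This is incompatible with \eqref{eq:normal} and \eqref{eq:tangential}.\qed

\section{Geometric consequences of the Comparison Theorem}\label{sec:consequences}

\subsection{The inequality for compact sets}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Let $t>0$, and let $\Omega\supset K^t$ be a smooth domain. By compactness, there is a smooth domain $\omega\supset K$ with $(\overline\omega)^t\subset\Omega$. Let $1<p<n$, and let $v$ and $u$ be the two potentials. On a ray issuing from $o$, take points $x$ and $y$ with $r(y)=r(x)+tv(x)^{-1/\gamma}$. Theorem \ref{thm:comparison} gives $u(y)\geq v(x)$, and so
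\[
r(y)\,u(y)^{1/\gamma}\geq r(x)\,v(x)^{1/\gamma}+t .
\]
Letting $r(x)\to+\infty$ and using Proposition \ref{prop:asymptotics}, we get $R_p(\overline\Omega)\geq R_p(\overline\omega)+t$. By \eqref{eq:limit} this also holds for $p=1$. Since $R_p(\overline\omega)\geq R_p(K)$, the conclusion follows from \eqref{eq:outer}.
\end{proof}

\subsection{Minkowski Inequality}
Fix a smooth domain $\Omega$, and write
\[
A^*=\abs{\partial\Omega^*},\qquad\HH_0=\frac{n-1}{R_1(\overline\Omega)},\qquad\text{so that}\qquad\Phi(A^*)=\HH_0A^*,\quad\Phi'(A^*)=\frac{n-2}{n-1}\HH_0 .
\]
Let $\Omega_t=\{d(\,\cdot\,,\Omega)<t\}$. Let $X$ be a smooth vector field with $\abs X\leq1$ that agrees near $\partial\Omega$ with the gradient of the signed distance, so that $X=\nu$ and $\dive X=\HH$ on $\partial\Omega$.

\begin{lemma}\label{lem:calibration}
For all small $t>0$ and all bounded sets $F$ of finite perimeter,
\begin{equation}\label{eq:calibration}
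A^*+t\,\Phi(A^*)\leq P(F)+\int_{\Omega_t\smallsetminus F}\dive X\dd\mu .
\end{equation}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:BM} with $p=1$, and by the submodularity of the perimeter,
\[
A^*(1+t\HH_0)\leq A^*\Big(1+\frac t{R_1(\overline\Omega)}\Big)^{n-1}\leq\abs{\partial\Omega_t^*}\leq P(F\cup\Omega_t)\leq P(F)+P(\Omega_t)-P(F\cap\Omega_t).
\]
The Divergence Theorem gives $P(\Omega_t)=\int_{\Omega_t}\dive X$ and $P(F\cap\Omega_t)\geq\int_{F\cap\Omega_t}\dive X$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:contact}]
Choosing $F=\Omega^*$ in \eqref{eq:calibration}, we get
\[
\Phi(A^*)\leq\frac1t\int_{\Omega_t\smallsetminus\Omega}(1-\chi_{\Omega^*})\dive X\dd\mu .
\]
The interior trace on $\partial\Omega$ of the $BV$ function $\chi_{\Omega^*}$ is $1$. Up to a negligible set, its exterior trace is therefore $0$ on $\partial\Omega\cap\partial^*\Omega^*$ and $1$ elsewhere. Hence the right hand side converges to the middle term of \eqref{eq:contact} as $t\to0^+$.
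\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:euclid}]
Assume $\Omega\subset B(0,R)$ with $R=\frac{n-1}{n-2}R_1(\overline\Omega)$, so that $(n-1)/R=\Phi'(A^*)$. On $\partial\Omega$ set $y=\langle x,\nu\rangle/R\in[-1,1]$. The boundary of $(1+t/R)\Omega$ is the normal graph of $ty+O(t^2)$ over $\partial\Omega$. Choosing $F=(1+t/R)\Omega^*$ in \eqref{eq:calibration} and letting $t\to0^+$, we find
\[
\Phi(A^*)-\frac{n-1}RA^*\leq\int_{\partial\Omega}\HH_+(1-y)\dd\sigma\leq\int_{\partial\Omega}(\abs\HH-\HH y)\dd\sigma=\int_{\partial\Omega}\abs\HH\dd\sigma-\frac{n-1}R\abs{\partial\Omega}.
\]
The last step is the identity $\int_{\partial\Omega}\HH\langle x,\nu\rangle=(n-1)\abs{\partial\Omega}$. Thus $\int_{\partial\Omega}\abs\HH\geq\Phi(A^*)+\Phi'(A^*)(\abs{\partial\Omega}-A^*)$, and we conclude by the concavity of $\Phi$.
\end{proof}

\subsection{Rigidity statement}
We complete the proof of Theorem \ref{thm:contact} by a variation supported where $\HH>0$, an idea taken from \cite{GL}. Assume that $\int_{\partial\Omega}\HH_+=\Phi(A^*)$, and let $U=\{\HH>0\}\subset\partial\Omega$.

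Given $\psi\in\mathscr C^\infty_c(U)$ with $0\leq\psi\leq1$, let $\Omega(t)$ be the domain bounded by the normal graph of $t\psi$. Choosing $F=\Omega(t)^*$ in \eqref{eq:calibration}, we get, as $t\to0^+$,
\[
\abs{\partial\Omega(t)^*}\geq A^*+t\,\Phi(A^*)-t\int_{\partial\Omega}(1-\psi)\HH_+\dd\sigma+o(t)=A^*+t\int_U\psi\HH\dd\sigma+o(t).
\]
On the other hand, denoting by $\hh$ the second fundamental form,
\[
\int_{\partial\Omega(t)}\HH_+\dd\sigma=\Phi(A^*)+t\int_U\psi\big(\HH^2-\abs\hh^2-\Ric(\nu,\nu)\big)\dd\sigma+o(t).
\]
Apply \eqref{eq:contact} to $\Omega(t)$, and use $\abs\hh^2\geq\HH^2/(n-1)$ and $\Ric\geq0$. The terms of order $t$ give $\int_U\psi\HH^2\geq\HH_0\int_U\psi\HH$. Hence $\HH\geq\HH_0>0$ on $U$, and by continuity $U$ is a union of components of $\partial\Omega$.

Let $\Sigma$ be a component of $\partial E$. It is two-sided and $\pi_1(M)$ is finite \cite{And}, so that $\Sigma$ separates $M$. As $M$ has one end, $\Sigma$ bounds a smooth domain on the side opposite to $E$. Inequality \eqref{eq:contact} for that domain shows that $\HH>0$ somewhere on $\Sigma$. Therefore $\partial E\subset U$, and
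\[
\HH_0A^*=\int_U\HH\dd\sigma\geq\HH_0\abs U\geq\HH_0\abs{\partial E}\geq\HH_0A^* .
\]
It follows that $U=\partial E$, that $\HH=\HH_0$ there, and that $\abs{\partial E}=A^*$. Consequently
\[
\int_{\partial E}\Big\lvert\frac\HH{n-1}\Big\rvert^{n-1}\dd\sigma=\AVR(g)\abs{\Sf^{n-1}} .
\]
By the equality case of the Willmore-type inequality \cite[Theorem 1.1]{AFM20}, this identity forces $\overline E$ to be the truncated cone \eqref{eq:cone}.

Conversely, suppose that $\overline E$ is that cone and that $\HH\leq0$ off $\partial E$. Then $\int_{\partial\Omega}\HH_+=\Phi(\abs{\partial E})$. The boundary of any smooth domain containing $\overline\Omega$ meets every ray of the cone, and the radial projection onto $\partial E$ does not increase area. Hence $A^*=\abs{\partial E}$.\qed

\section{Mean-convex domains violating the inequality without the hull}\label{sec:counter}

\subsection{The ansatz}
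Let $l=n-4\geq6$. On $\R^4\times\Sf^l$, with $r$ now denoting the radial coordinate of $\R^4$, consider
\begin{equation}\label{eq:metric}
g=\mathrm dr^2+a(r)^2g_{\Sf^3}+\lambda^2b(r)^2g_{\Sf^l},\qquad\lambda>0 .
\end{equation}
We prescribe $g$ through two smooth functions $\kappa,q$ on $(0,+\infty)$, equal to $1/r$ and $3/r$ for $r\leq1/2$. They determine $a$, $V$ and $b$ by
\[
a'=\kappa a,\qquad V'=qV,\qquad a^3b^l=V,\qquad a=r\ \text{ and }\ V=r^3\ \text{ for }r\leq1/2 .
\]
The metric is smooth and complete, and $q$ is the mean curvature of the level sets of $r$. Notice that $a$ and $V$ depend on $(\kappa,q)$ only, and not on $l$ or $\lambda$. With $\beta=b'/b=(q-3\kappa)/l$, the eigenvalues of the Ricci tensor along $\partial_r$, $\Sf^3$ and $\Sf^l$ are
\begin{equation}\label{eq:Ricci}
-q'-3\kappa^2-\frac{(q-3\kappa)^2}l,\qquad\frac2{a^2}-\kappa'-q\kappa,\qquad\frac{l-1}{\lambda^2b^2}-\beta'-q\beta .
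\end{equation}

Given $0<\eps\leq1/3$ and $\rho>0$, we use the three pairs
\[
(\kappa_0,q_0)=\Big(\frac1r,\frac3r\Big),\qquad(\kappa_1,q_1)=\Big(\frac\eps6,\ \eps-\frac{\eps^2r}8\Big),\qquad(\kappa_2,q_2)=\Big(\frac1{r+\rho},\frac{n-1}{r+\rho}\Big).
\]
To \emph{join} the $i$-th pair to the next on an interval means to take $(1-\chi)(\kappa_i,q_i)+\chi(\kappa_{i+1},q_{i+1})$ there. Here $\chi$ is smooth and nondecreasing, equal to $0$ near the left endpoint and to $1$ near the right one.

For the moment we define $(\kappa,q)$ on $(0,3]$ only, by joining $(\kappa_0,q_0)$ to $(\kappa_1,q_1)$ on $[1/2,1]$. In what follows, $c$ and $C$ denote positive absolute constants. Set $\eta=aq$. On $[1,3]$ we have $\eta'=a\eps^2(2-\eps r)/48$, and so
\begin{equation}\label{eq:eta}
c\leq a,V\leq C,\qquad c\eps\leq\eta\leq C\eps,\qquad\eta'\geq c\eps^2\qquad\text{on }[1,3].
\end{equation}

\subsection{The profile curve}
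Write $g_{\Sf^3}=\mathrm d\varphi^2+\cos^2\!\varphi\,g_{\Sf^2}$, with $\abs\varphi<\pi/2$. Let $\Gamma$ be a smooth simple closed curve in the half-strip $\{\abs\varphi<\pi/2,\ r>0\}$. The region it encloses generates a smooth domain $\Omega_\Gamma$, with boundary $\Gamma\times\Sf^2\times\Sf^l$. Parametrise $\Gamma$ counterclockwise in the $(\varphi,r)$-plane so that
\begin{equation}\label{eq:param}
\dot\varphi=\cos\alpha,\qquad\dot r=a\sin\alpha .
\end{equation}
Integrated over $\Sf^2\times\Sf^l$, the area element is $\Lambda V\cos^2\!\varphi\dd s$, where $\Lambda=\abs{\Sf^2}\abs{\Sf^l}\lambda^l$. The parameter $s$ is the arclength of the flat metric $\mathrm d\varphi^2+a^{-2}\mathrm dr^2$, in which $\Gamma$ has curvature $\dot\alpha$. The first variation of area thus gives
\begin{equation}\label{eq:H}
a\HH=\dot\alpha-\eta\cos\alpha-2\tan\varphi\sin\alpha ,
\end{equation}
and
\begin{equation}\label{eq:AM}
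\abs{\partial\Omega_\Gamma}=\Lambda\int_\Gamma V\cos^2\!\varphi\dd s,\qquad\int_{\partial\Omega_\Gamma}\HH\dd\sigma=\Lambda\int_\Gamma\HH\,V\cos^2\!\varphi\dd s .
\end{equation}
In particular $\HH$, and its average $\overline\HH(\Gamma)$ over $\partial\Omega_\Gamma$, do not depend on $l$ or $\lambda$.

Consider the solution of \eqref{eq:param} and of the minimal surface equation
\begin{equation}\label{eq:ODE}
\dot\alpha=\eta\cos\alpha+2\tan\varphi\sin\alpha,\qquad(\varphi,r,\alpha)(0)=(0,1,0).
\end{equation}
A direct computation gives the flux identity
\begin{equation}\label{eq:flux}
\frac{\mathrm d}{\mathrm ds}\big(V\cos^2\!\varphi\,\sin\alpha\big)=\eta\,V\cos^2\!\varphi .
\end{equation}
The next lemma says that the solution runs almost horizontally towards the pole $\varphi=\pi/2$, turns around in a neck of size $\sqrt\eps$, and comes back.

\begin{lemma}\label{lem:neck}
For $\eps$ small, there is $s_1>1/2$ such that $0<\varphi<\pi/2$ and $0<\alpha<\pi$ on $(0,s_1)$, and
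\[
\varphi(s_1)=0,\qquad\alpha(s_1)=\pi-\vartheta\ \text{ with }\ 0<\vartheta\leq C\eps,\qquad r_1:=r(s_1)<2 .
\]
Moreover, $r_1-r(s)\geq c\sqrt\eps$ for $0\leq s\leq1/2$.
\end{lemma}

\begin{proof}
We follow the solution as long as $s\leq10$, $r\leq2$ and $\abs\varphi<\pi/2$. By \eqref{eq:flux}, $\sin\alpha>0$ for $s>0$, so that $0<\alpha<\pi$ and $r$ is increasing. By \eqref{eq:flux} and \eqref{eq:eta}, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:upper}
\cos^2\!\varphi\,\sin\alpha\leq C_1\eps .
\end{equation}
For $s\leq1/2$ we have $\abs\varphi\leq1/2$, and hence $r\leq1+C\eps$. Integrating \eqref{eq:flux} over this interval, we get
\begin{equation}\label{eq:lower}
\cos^2\!\varphi\,\sin\alpha\geq c\eps\qquad\text{for }s\geq1/2 .
\end{equation}
In particular $\abs\varphi$ stays away from $\pi/2$. Let $\tau=\sqrt{2C_1\eps}$ and $\varphi_*=\arccos\tau$, with $\eps$ so small that $\varphi_*>1$.

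Where $0\leq\varphi\leq\varphi_*$, \eqref{eq:upper} gives $\sin\alpha\leq1/2$, and so $\abs{\dot\varphi}\geq1/2$. Crossing this region in either direction takes time at most $\pi$, and increases $r$ by at most
\[
C\int_0^{\varphi_*}\frac{\eps}{\cos^2\varphi}\dd\varphi\leq C\tau .
\]
The solution therefore reaches $\varphi=\varphi_*$, at a time larger than $1/2$ and with $\alpha\leq\pi/6$.

While $\varphi\geq\varphi_*$, \eqref{eq:lower} gives $\sin\alpha\geq c$ and $c\tau\leq\cos\varphi\leq\tau$. For small $\eps$, \eqref{eq:ODE} then gives $c/\tau\leq\dot\alpha\leq C/\tau$. Since $\alpha<\pi$, the solution returns to $\varphi=\varphi_*$ within time $C\tau$. At the first return $\dot\varphi\leq0$ and $\sin\alpha\leq1/2$, so that $\alpha\geq5\pi/6$. The time spent in this region is thus at least $c\tau$, and $r$ has increased there by an amount between $c\tau$ and $C\tau$.

Finally, the solution crosses back to $\varphi=0$, where $\cos\alpha<0$ and $\sin\alpha\leq C_1\eps$. The total time is at most $2\pi+C\tau$ and $r\leq1+C\tau$ throughout, so that the bounds $s\leq10$ and $r\leq2$ are never reached.
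\end{proof}

\begin{proposition}\label{prop:curve}
For $\eps$ small, there are $1<r_2<r_3<3$ and a smooth simple closed curve $\Gamma\subset\{\abs\varphi<\pi/2,\ 0<r<r_2\}$, independent of $l$ and $\lambda$, such that $\HH>0$ on $\partial\Omega_\Gamma$ and $\overline\HH(\Gamma)<q_1(r_3)$.
\end{proposition}

\begin{proof}
Let $S=\int_0^{s_1}V\cos^2\!\varphi\dd s$. By \eqref{eq:eta} and Lemma \ref{lem:neck}, along the solution we have $\eta\leq\eta(r_1)$, and $\eta\leq\eta(r_1)-c\eps^{5/2}$ for $s\leq1/2$. Integrating \eqref{eq:flux} gives
\[
V(r_1)\sin\vartheta\leq\eta(r_1)S-c\eps^{5/2}.
\]
Since $\vartheta-\sin\vartheta\leq C\eps^3$, we can fix $\eps$ so small that $V(r_1)\vartheta<\eta(r_1)S$, that is,
\begin{equation}\label{eq:gain}
\frac{V(r_1)\,\vartheta}{a(r_1)\,S}<q_1(r_1).
\end{equation}
Choose $r_1<r_2<r_3<3$ such that the left hand side is still smaller than $q_1(r_3)$.

The arc of Lemma \ref{lem:neck} and its mirror image under $\varphi\mapsto-\varphi$ form a simple closed curve. By the symmetry of \eqref{eq:ODE}, it is smooth at $(0,1)$. Its only corner is at $(0,r_1)$, where $\alpha$ jumps up by $2\vartheta$. By \eqref{eq:H} and \eqref{eq:AM}, the left hand side of \eqref{eq:gain} is its average mean curvature, the corner included. It remains to smooth this curve.

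First add a small constant $e>0$ to the right hand side of the equation in \eqref{eq:ODE}. The unperturbed arc is embedded and meets $\{\varphi=0\}$ only at its ends, transversally. By continuous dependence, the new arc and its mirror image again form a simple closed curve with a single convex corner. Now $\HH=e/a>0$ away from the corner, and the new values of $r_1,\vartheta,S$ tend to the old ones as $e\to0^+$.

Near the corner this curve is a graph $r=F(\abs\varphi)$, lying above the enclosed region, with $F$ smooth and $F'(0)<0$. Take a smooth even function $\zeta$ with $\zeta(x)=\abs x$ for $\abs x\geq1$ and $\zeta''>0$ on $(-1,1)$. For small $\varsigma>0$, replace the graph with that of $f(\varphi)=F(\varsigma\zeta(\varphi/\varsigma))$. Then
\[
f'=F'\zeta',\qquad f''=F''(\zeta')^2+\varsigma^{-1}F'\zeta'' ,
\]
and the last term contributes nonnegatively to $\HH$. Where $\abs{\zeta'}$ is close enough to $1$, depending on $e$, the remaining terms give a value close to $e/a$. Elsewhere the last term contributes at least a positive multiple of $1/\varsigma$, while the others are bounded. Hence $\HH>0$ everywhere for small $\varsigma$.

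As $\varsigma\to0^+$, the modified arc shrinks to the corner, the total variation of $\alpha$ on it stays bounded, and the increment of $\alpha$ tends to $2\vartheta$. By \eqref{eq:H}, its contribution to $\int\HH\,V\cos^2\!\varphi\dd s$ tends to $2\vartheta V(r_1)/a(r_1)$. Therefore, letting first $\varsigma\to0^+$ and then $e\to0^+$, the average $\overline\HH$ tends to the left hand side of \eqref{eq:gain}. A suitable choice of $e$ and $\varsigma$ gives $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Fix $\eps,r_2,r_3,\Gamma$ as in Proposition \ref{prop:curve}. They do not depend on $n$. Keep $(\kappa,q)$ unchanged on $(0,r_2]$, join $(\kappa_1,q_1)$ to $(\kappa_2,q_2)$ on $[r_2,r_3]$, and use $(\kappa_2,q_2)$ for $r\geq r_3$. We choose
\[
\rho=\frac{n-1}{q_1(r_3)}-r_2>0,\qquad\text{so that}\qquad q_2(r_2)=q_1(r_3).
\]
On $[r_2,r_3]$ we then have $q_2\leq q_1$ and $\kappa_2\leq\eps/(n-1)\leq\kappa_1$. On $[1/2,1]$ we clearly have $q_1\leq q_0$ and $\kappa_1\leq\kappa_0$. Thus both junctions pass from a larger pair to a smaller one.

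\smallskip
\emph{Step 1. The Ricci curvature is nonnegative.}
The first eigenvalue in \eqref{eq:Ricci} is $-q'-Q(\kappa,q)$, with $Q$ a convex quadratic form. It vanishes for $(\kappa_0,q_0)$ and for $(\kappa_2,q_2)$. For $(\kappa_1,q_1)$ and $r\leq3$ it is at least
\[
\eps^2\Big(\frac18-\frac1{12}-\frac1{4l}\Big)\geq0 .
\]
It remains nonnegative at the junctions, because $Q$ is convex and $\chi'(q_{i+1}-q_i)\leq0$.

For the second eigenvalue, observe that on $(0,r_3]$ we have $\kappa\leq1/r$, and hence $a\leq r$. There it suffices to show that $\kappa'+q\kappa\leq2/r^2$. This is an equality for the first pair. For the other two, wherever they are used, the left hand side is at most $\eps^2/6\leq2/9$. At a junction,
\[
\kappa'+q\kappa\leq(1-\chi)(\kappa_i'+q_i\kappa_i)+\chi(\kappa_{i+1}'+q_{i+1}\kappa_{i+1}),
\]
since the right hand side exceeds the left one by $(\kappa_i-\kappa_{i+1})\big[\chi'+\chi(1-\chi)(q_i-q_{i+1})\big]\geq0$. For $r\geq r_3$, the function $a$ is proportional to $r+\rho$, and the required inequality is $(n-2)a(r_3)^2\leq2(r_3+\rho)^2$. It holds because $a(r_3)\leq3$ and $r_3+\rho\geq3(n-1)$.

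Finally, $b^2(\beta'+q\beta)$ vanishes for $r\leq1/2$ and is constant for $r\geq r_3$. It is therefore bounded, and it does not depend on $\lambda$. The third eigenvalue is positive once $\lambda=\lambda(n)$ is small enough.

\smallskip
\emph{Step 2. The inequality fails.}
For $r\geq r_3$ both $a$ and $b$ are proportional to $r+\rho$, so that $g$ is a truncated cone over $Y=\{r=r_3\}$. Hence $\AVR(g)\abs{\Sf^{n-1}}=\abs Y(r_3+\rho)^{1-n}>0$, and
\[
\Phi(A)=q_2(r_3)\,\abs Y^{\frac1{n-1}}A^{\frac{n-2}{n-1}} .
\]
Let $\Omega=\Omega_\Gamma$. Its boundary is connected and has $\HH>0$, and
\begin{equation}\label{eq:ratio}
\frac1{\Phi(\abs{\partial\Omega})}\int_{\partial\Omega}\HH\dd\sigma=\frac{\overline\HH(\Gamma)}{q_2(r_3)}\left(\frac{\abs{\partial\Omega}}{\abs Y}\right)^{\frac1{n-1}} .
\end{equation}
Since $q>0$, we have $\abs Y=\frac\pi2\Lambda V(r_3)\geq\frac\pi2\Lambda V(r_2)$. By \eqref{eq:AM}, the ratio $\abs{\partial\Omega}/\abs Y$ is thus bounded independently of $n$ and $\lambda$. Moreover,
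\[
\frac1{q_2(r_3)}=\frac1{q_1(r_3)}+\frac{r_3-r_2}{n-1}.
\]
The upper limit of \eqref{eq:ratio} as $n\to+\infty$ is therefore at most $\overline\HH(\Gamma)/q_1(r_3)$, which is smaller than $1$ by Proposition \ref{prop:curve}. This proves \eqref{eq:counter}.\qed

\end{document}
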